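\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title[Classification of Local-to-Global Principles]{The Classification of Local-to-Global Principles for Rotor Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
Giacaglia, Levine, Propp and Zayas-Palmer proved that the hitting sequence of a rotor walk is periodic, and that it inherits palindromicity and block repetition from the rotors. We determine exactly which hitting sequences can be produced from any prescribed set of rotor types. These three principles turn out to be the only constraints. This solves Propp's universality problem and proves the strong form of a conjecture of He. We also determine every relation among finitely many rotor mechanisms that passes to their hitting sequences. In particular, the only transformations that commute with rotor walk are reversal, dilation and their compositions. For a single rotor type our networks have polynomial size. The proofs first bring several streams of particles into lockstep and then sort them.
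\end{abstract}

\maketitle

\section{Introduction} \label{sec-intro}

In a rotor walk, each vertex of a directed graph sends the walker along its outgoing arcs in a fixed periodic order. If the walker is returned to a source whenever it reaches a target, then the targets it reaches form the \emph{hitting sequence}. A \emph{local-to-global principle} says that some property of the individual rotors is passed on to this sequence. Giacaglia, Levine, Propp and Zayas-Palmer \cite{GLPZ} found several such principles. Here we find all of them:

\begin{itemize}
\item For any set of rotor types, we describe exactly the hitting sequences of the networks built from it (Theorem~\ref{thm-class}).
\item We do the same when one graph carries several rotor mechanisms, as it does in the reversal theorem of \cite{GLPZ} (Theorem~\ref{thm-relations}).
\item Whatever a rotor type can produce, it can produce with polynomially many copies of itself (Theorem~\ref{thm-size}).
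\end{itemize}

A \emph{type} is a periodic sequence $r(0),r(1),\dots$ of letters. We extend it periodically to all of $\Z$, and we specify it by writing one period. Periods need not be minimal. The \emph{alphabet} of $r$ is the set of letters that occur in it. The \emph{reversal} and the \emph{$m$-fold dilation} of $r$ are
\[ r^*(n) = r(-1-n), \qquad (D_m r)(n) = r(\lfloor n/m \rfloor). \]
Thus $(112)^* = 211$ and $D_2(112) = 111122$. These operations commute. A type $r$ is \emph{palindromic} if $r=r^*$, and \emph{$m$-repetitive} if $r = D_m x$ for some type $x$.

A \emph{network} is a finite strongly connected directed graph, possibly with loops and multiple arcs, with the following data. There is a source $s$ and a nonempty set $T \not\ni s$ of targets, each of which has a single outgoing arc, leading to $s$. Each vertex $v$ in the set $V_0$ of non-targets has a type $r_v$, whose alphabet is the set of arcs leaving $v$. The walker starts at $s$, and its successive exits from $v$ use the arcs $r_v(0), r_v(1), \dots$. The hitting sequence $h(0),h(1),\dots$ lists its visits to $T$. The \emph{size} of the network is $|V_0|$.

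A set $\cR$ of types \emph{models} a sequence $h$ if $h$ is the hitting sequence of a network in which every $r_v$ is a member of $\cR$, up to renaming of letters. For example, take targets $1,2$ and let the exits lead to
\begin{eqnarray*}
s & \rightarrow & a,b,a,\dots \ \mbox{(period 3)} \\
a & \rightarrow & s,1,s,\dots \ \mbox{(period 3)} \\
b & \rightarrow & 2,s,2,\dots \ \mbox{(period 3)}.
\end{eqnarray*}
The hitting sequence is $2,1,1,2,\dots$ with period $4$, so $121$ models $2112$.

Theorems 1, 3 and 4 of \cite{GLPZ} give three necessary conditions for $\cR$ to model~$h$. Our first main result turns them into a characterization.

\begin{thm} \label{thm-class}
Let $\cR$ be a set of types, not all constant, and let $m$ be the largest integer such that all of them are $m$-repetitive. Then $\cR$ models a sequence $h$ if and only if
\begin{enumerate}
\item[(i)] $h$ is periodic,
\item[(ii)] $h$ is $m$-repetitive, and
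\item[(iii)] $h$ is palindromic in case all members of $\cR$ are palindromic.
\end{enumerate}
\end{thm}

In particular, a type is \emph{universal} (it models every type) if and only if it is neither palindromic nor $m$-repetitive for any $m \geq 2$. This is Conjecture~1 of He \cite{He11}. His stronger Conjecture~2, which also covers the non-universal types, is the case $|\cR|=1$ of Theorem~\ref{thm-class}.

The reversal theorem \cite[Theorem 2]{GLPZ} says that replacing every $r_v$ by $r_v^*$ replaces $h$ by $h^*$. It compares two mechanisms on the same graph, so principles of this kind lie outside the scope of Theorem~\ref{thm-class}. To include them, define a \emph{$k$-type} to be a tuple $x = (x^1,\dots,x^k)$ of types with the same alphabet. A network whose vertices carry $k$-types has $k$ hitting sequences, one for each coordinate. Modeling is defined as before, with a renaming acting on all coordinates at once. Our second main result is the following.

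\begin{thm} \label{thm-relations}
Let $\cR$ be a set of $k$-types, at least one of which has two or more letters. Consider the following relations on a $k$-type $x$, where $a,b \geq 1$ and $1 \leq i,i' \leq k$:
\begin{enumerate}
\item[(a)] $x^i$ is $a$-repetitive;
\item[(b)] $D_a x^i = D_b x^{i'}$;
\item[(c)] $D_a x^i = D_b (x^{i'})^*$;
\item[(d)] each letter has the same frequency in $x^i$ as in $x^{i'}$.
\end{enumerate}
Then $\cR$ models a $k$-type $h$ if and only if $h$ satisfies each of these relations that is satisfied by all members of $\cR$.
\end{thm}

For instance, the pair $(112,211)$ models only pairs of the form $(h,h^*)$. The pair $(112,122)$, on the other hand, models all $2$-types. So for any two types with the same alphabet, there is a network that produces the first when its rotors read $112$ and the second when they read $122$.

\begin{cor} \label{cor-symmetry}
Let $\Phi$ be a map from types to types that preserves alphabets and commutes with renaming. Suppose that in every network, replacing each $r_v$ by $\Phi(r_v)$ replaces the hitting sequence $h$ by $\Phi(h)$. Then for some $m\geq 1$, either $\Phi(x) = D_m x$ for all $x$, or $\Phi(x) = D_m x^*$ for all $x$.
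\end{cor}

One may also ask how large the networks in Theorem~\ref{thm-class} have to be.

\begin{thm} \label{thm-size} ~
\begin{enumerate}
\item[(i)] If a type of period $p$ models a type of period $q$, then it does so by a network of size at most $Cp^{22}q$, where $C$ is an absolute constant.
\item[(ii)] For every even $p \geq 4$ there is a universal type of period $p$ that, for every $q$, needs size at least $\frac12 \lfloor p/4 \rfloor (q-1)$ to model $12\cdots q$.
\end{enumerate}
\end{thm}

Thus the dependence on $q$ is optimal, and some power of $p$ is necessary. We have not determined the best exponent of $p$.

The proofs of sufficiency have two steps. Call a type with $w$ letters a \emph{round type} if it splits into consecutive blocks of length $w$, starting at position $0$, each of which contains every letter once. In \textsection\ref{sec-lockstep} we show that round types can be modeled once block repetition has been removed. The construction gives no control over the order of the letters within a round. In \textsection\ref{sec-sort} we observe that a two-letter round type acts as a comparator, whose direction varies from round to round. Three copies of it will sort three letters into either $123$ or $321$. In both cases the letter $2$ is in the middle, so we obtain the specific type $121$, and from it all palindromic types. Theorem~\ref{thm-relations} requires in addition a majority operation on comparators, which we construct in \textsection\ref{sec-majority}.

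\subsection*{Related Work}
The universality problem is due to Propp; see \cite{Pro10,He11}. The closest earlier work is that of He \cite{He11}. His paper contains the universality of $12$ and a reduction of his Conjecture~1 to two-letter types. Using a three-vertex network called the compressor, it proves universality for several infinite families, and by computer for all but $272$ of the two-letter candidates of period at most $17$. We borrow from it the construction of a balanced type in Lemma~\ref{prop-balanced}, a rotor version of von Neumann's fair coin \cite{vN51}, and the idea that balanced types can be composed without losing control of the period. The two-letter cases of Lemmas~\ref{prop-blocks} and~\ref{prop-round} produce types akin to his BURD and ab-ba rotors. Holroyd, Levine and Winkler \cite{HLW} prove a universality theorem for abelian processors, using a fixed list of gates that may duplicate or absorb particles.

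The necessity halves of Theorems~\ref{thm-class} and~\ref{thm-relations} are essentially contained in \cite{GLPZ,HP10}. Several of our tools also come from elsewhere. Lemma~\ref{prop-gaps} adapts the standard greedy construction of synchronizing words for automata. The link between routing tokens and sorting is familiar from counting networks \cite{AHS94}. Interpolation by majority is due to Baker and Pixley \cite{BP75}. Lemma~\ref{prop-freq} follows the method of Mossel and Peres \cite{MP05} for simulating one coin with another.

\section{Flows and operations on types} \label{sec-prelim}

We begin with the known principles, which we prove for completeness, and with the elementary ways of combining networks.

\subsection{Flows}

For a letter $a$ of a type $r$, define $F_{r,a} : \Z \to \Z$ by $F_{r,a}(0)=0$ and $F_{r,a}(n+1) - F_{r,a}(n) = 1_{\{r(n)=a\}}$. Given a network, a vector $\omega \in \Z^{V_0}$ and a vertex $z$, put
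\[ I_z(\omega) = \sum_{v \in V_0} \ \sum_{e : v \to z} F_{r_v,e}(\omega_v). \]
Each $I_z$ is nondecreasing in $\omega$, and $\sum_z I_z(\omega) = \sum_{v} \omega_v$. For $n \in \Z$, call $\omega$ an \emph{$n$-flow} if
\[ \omega_v = I_v(\omega) + n 1_{\{v=s\}} \qquad \mbox{for all } v \in V_0. \]
For $n \geq 0$, the numbers of exits made up to the $n$-th hit form an $n$-flow, and for this flow $I_t$ counts the hits at the target $t$. Versions of the next lemma appear in \cite{DGKMW,ACDE}.

\begin{lemma} \label{prop-flow}
If $\omega$ and $\omega'$ are $n$-flows, then $I_t(\omega) = I_t(\omega')$ for all $t \in T$.
\end{lemma}

\begin{proof}
The pointwise maximum $\mu$ of $\omega$ and $\omega'$ satisfies $\mu_v \leq I_v(\mu) + n1_{\{v=s\}}$. Summing over $V_0$ gives $\sum_{t \in T} I_t(\mu) \leq n = \sum_{t \in T} I_t(\omega)$. Since $I_t(\mu) \geq I_t(\omega)$ for each $t$, equality holds for each $t$. The same applies to $\omega'$.
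\end{proof}

\begin{lemma}[\cite{GLPZ,HP10}] \label{prop-known}
Let $h$ be the hitting sequence of a network.
\begin{enumerate}
\item[(i)] The sequence $h$ is periodic. Each target has a positive frequency in $h$, which depends only on the graph and the letter frequencies of the $r_v$.
\item[(ii)] Replacing each $r_v$ by $r_v^*$ replaces $h$ by $h^*$.
\item[(iii)] Replacing each $r_v$ by $D_m r_v$ replaces $h$ by $D_m h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the Markov chain, started at $s$ and stopped at $T$, that leaves $v$ along $e$ with probability equal to the frequency of $e$ in $r_v$. Let $g_v$ be its expected number of visits to $v \in V_0$, and let $\pi_t>0$ be the probability that it stops at $t$. These numbers are rational. Choose an integer $P \geq 1$ such that each $Pg_v$ is a period of $r_v$. If $\omega$ is an $n$-flow, then $\omega \pm Pg$ is an $(n \pm P)$-flow, and $I_t(\omega \pm Pg) = I_t(\omega) \pm P\pi_t$. So $n$-flows exist for all $n \in \Z$. By Lemma~\ref{prop-flow} they have a common value $H_t(n)$ of $I_t$, and $H_t(n+P) = H_t(n) + P\pi_t$. This proves (i), and shows that $H_t = F_{h,t}$ on all of $\Z$.

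Let $\omega$ be an $n$-flow. Since $F_{r^*,a}(-j) = -F_{r,a}(j)$, the vector $-\omega$ is a $(-n)$-flow of the reversed network, with $I_t = -F_{h,t}(n) = F_{h^*,t}(-n)$. This gives (ii). Since $F_{D_m r,a}(mj) = mF_{r,a}(j)$, the vector $m\omega$ is an $mn$-flow of the dilated network, with $I_t = mF_{h,t}(n)$. Hence the terms $mn,\dots,mn+m-1$ of its hitting sequence all equal $h(n)$, which gives (iii).
\end{proof}

Lemma~\ref{prop-known} proves the ``only if'' parts of Theorems~\ref{thm-class} and~\ref{thm-relations}.

\subsection{Merging, deleting, feeding and filtering} \label{subsec-ops}

Fix a set $\cR$ of $k$-types as in Theorem~\ref{thm-relations}, and let $\cM$ be the set of $k$-types that it models. A reader interested only in Theorems~\ref{thm-class} and~\ref{thm-size} may take $k=1$. We identify a type $x$ with the $k$-type $(x,\dots,x)$. A $k$-type is said to have a property of types, such as being a round type, if every coordinate has it.

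For a letter $a$ of a type $x$, let $\beta_{x,a} : \Z \to \Z$ be the increasing enumeration of $\{n : x(n)=a\}$ with $\beta_{x,a}(-1) < 0 \leq \beta_{x,a}(0)$. We say that \emph{occurrence $j$} of $a$ is at position $\beta_{x,a}(j)$.

The set $\cM$ contains $\cR$ and is closed under renaming and the following operations. Each is a construction on graphs, so it acts on all coordinates at once.

\begin{itemize}
\item \emph{Merging} letters. Identify the corresponding targets.
\item \emph{Deleting} some, but not all, letters. Remove these targets and redirect their incoming arcs to the source.
\item \emph{Feeding} a letter $a$ into $y \in \cM$, which replaces occurrence $j$ of $a$ by $y(j)$. Replace the target $a$ by the source of a new copy of a network for~$y$.
\item \emph{Filtering} a letter $a$ by $(y,b)$, where $b$ is a letter of $y \in \cM$. This removes all occurrences of $a$ except those numbered $\beta_{y,b}(j)$, $j \in \Z$. Feed $a$ into a copy of $y$ with new letters, delete those other than $b$, and rename $b$ as~$a$.
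\end{itemize}
When several letters are fed or filtered, each gets its own copy of the network concerned, and letters that end up with the same name are merged. The size of the result is the sum of the sizes of the networks used.

\subsection{Removing block repetition} \label{subsec-primitive}

A \emph{break} of a type $x$ is an integer $n$ with $x(n-1) \neq x(n)$. A type is $m$-repetitive if and only if $m$ divides all its breaks. Let $m_i$ be the greatest common divisor of all breaks of all the types $r^i$ with $r \in \cR$. We call $\cR$ \emph{primitive} if $m_i=1$ for all $i$.

If each $x^i$ is $m_i$-repetitive, define $\bar x$ by $x^i = D_{m_i} \bar x^i$. The set $\bar\cR = \{\bar r : r \in \cR\}$ is primitive. By Lemma~\ref{prop-known}(iii), if $\bar\cR$ models $\bar h$, then $\cR$ models $h$ on the same graph. We therefore assume in all the remaining lemmas that $\cR$ is primitive.

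\section{Rigidity and lockstep} \label{sec-lockstep}

The goal of this section is to show that $\cM$ contains round types.

\subsection{Balanced types}

A type with $w \geq 2$ letters is \emph{$N$-balanced} if it has period $wN$ and each letter occurs $N$ times in this period. It is then also $N'$-balanced for each positive multiple $N'$ of $N$.

\begin{lemma} \label{prop-balanced}
For some $N \geq 2$ there is a finite primitive set $\cU \subset \cM$ of $N$-balanced $k$-types with two letters. If $k=1$ and $\cR$ consists of one type of period $p$, then we can take $N \leq p^3$, and each member of $\cU$ is modeled by a network of size at most $5$.
\end{lemma}

\begin{proof}
Choose a finite primitive subset of $\cR$ whose members have at least two letters, and let $p$ be a common period. Let $\cF$ consist of all $k$-types obtained from these members by naming one letter $1$ and merging the others into a letter $2$. Every break survives in some member of $\cF$, so $\cF$ is primitive.

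Pick $f_0 \in \cF$, and let $f_0^i$ have $a_i$ ones and $b_i$ twos in a period of length~$p$. Starting from $f_0$, filter $1$ by $(f_0,2)$ and filter $2$ by $(f_0,1)$. Call the result $u$. Among $p^2$ terms of $f_0^i$, exactly $a_ib_i$ of each letter survive, and both filters complete a whole number of periods. So $u^i$ is $a_ib_i$-balanced. Put $N = p \prod_i a_ib_i$.

For each $f \in \cF$, form $u_f$ from $u$ by feeding $1$ into $f$, and feeding $2$ into $f$ with its letters exchanged. During $2N$ terms of $u$, each copy of $f$ completes $N/p$ periods, so $u_f$ is $N$-balanced. Let $\cU = \{u\} \cup \{u_f : f \in \cF\}$.

Suppose that $u^i$ and all the $u_f^i$ are $d$-repetitive. For each $j$, the occurrences $jd,\dots,jd+d-1$ of $1$ in $u^i$ fill an interval that starts at a multiple of $d$. On this interval $u_f^i$ reads $f^i(jd),\dots,f^i(jd+d-1)$. Hence every $f^i$ is $d$-repetitive, and $d=1$. So $\cU$ is primitive.
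\end{proof}

\subsection{Rigid integers}

Let $\cB \subset \cM$ be a set of $N$-balanced $k$-types that contains $\cU$. A \emph{chain} of length $L \geq 0$ is a sequence $(x_1,a_1),\dots,(x_L,a_L)$, where $a_l$ is a letter of $x_l \in \cB$. Fix a coordinate, and omit it from the notation. Filtering a letter by the members of the chain in turn keeps exactly its occurrences numbered $\gamma(j)$, $j \in \Z$, where
\[ \gamma = \beta_{x_1,a_1} \circ \cdots \circ \beta_{x_L,a_L}. \]
This \emph{chain map} is strictly increasing and satisfies
\begin{equation} \label{e.chain}
\gamma(-1) < 0 \leq \gamma(0), \qquad \gamma(j+N) = \gamma(j) + cN,
\end{equation}
where $c$ is the product of the alphabet sizes of the $x_l$. Its \emph{gap} at $j$ is $\Delta\gamma(j) = \gamma(j) - \gamma(j-1)$, which depends only on $j$ modulo $N$.

\begin{definition}
An integer $j$ is \emph{rigid} (for $\cB$, in the given coordinate) if $\Delta\gamma(j)=1$ for every chain map $\gamma$.
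\end{definition}

\begin{lemma} \label{prop-rigid}
In each coordinate, the set $S$ of rigid integers has the following properties.
\begin{enumerate}
\item[(i)] $S+N=S$ and $0 \notin S$.
\item[(ii)] If $a$ is a letter of $x \in \cB$, then $\beta_{x,a}(j) \in S$ if and only if $j \in S$.
\item[(iii)] No break of a member of $\cB$ lies in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Periodicity follows from \eqref{e.chain}. Let $x \in \cB$ have $w$ letters. If $0$ were rigid, then $\beta_{x,a}(0)=0$ for each letter $a$, which is impossible as $w \geq 2$.

Write $\beta = \beta_{x,a}$. If $j \in S$, then $\beta(j-1) = \beta(j)-1$, so for every chain map $\gamma$ we have $\Delta\gamma(\beta(j)) = \Delta(\gamma\circ\beta)(j) = 1$. Thus $\beta(S) \subset S$. As $a$ varies, the $w$ sets $\beta_{x,a}(S \cap [0,N))$ are disjoint subsets of $S \cap [0,wN)$. This last set has $w\,|S \cap [0,N)|$ elements, so they exhaust it. By periodicity,
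\[ S = \bigcup_a \beta_{x,a}(S). \]
The maps $\beta_{x,a}$ are injective and have disjoint images, so (ii) follows. Finally, any $n \in S$ equals $\beta_{x,a}(j)$ for some letter $a$ and some $j \in S$. Then $n-1 = \beta_{x,a}(j-1)$, so $x(n-1) = a = x(n)$.
\end{proof}

The next lemma says that a single chain opens wide all the gaps that can be opened at all.

\begin{lemma} \label{prop-gaps}
There is a chain of length at most $kN^3$ whose map, in every coordinate, has gap at least $N$ at every non-rigid integer.
\end{lemma}

\begin{proof}
Fix a coordinate and a non-rigid $j$. Let $\beta_1 \circ \cdots \circ \beta_L$ come from a shortest chain with gap at least $2$ at $j$. By minimality, for $1 \leq l \leq L$ the map $\beta_{l+1} \circ \cdots \circ \beta_L$ sends $j-1,j$ to consecutive integers $j_l-1, j_l$. If $j_l \equiv j_{l'} \pmod N$ with $l<l'$, then we could omit $\beta_{l+1},\dots,\beta_{l'}$ without changing the gap. Hence $L \leq N$.

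Now let $\gamma$ be any chain map. By Lemma~\ref{prop-rigid}(ii), $\gamma(j)$ is non-rigid, so some chain of length at most $N$ has a map $\delta$ with $\Delta\delta(\gamma(j)) \geq 2$. In every coordinate and for every $j'$,
\[ \Delta(\delta\circ\gamma)(j') = \sum_{\gamma(j'-1) < n \leq \gamma(j')} \Delta\delta(n) \geq \Delta\gamma(j'), \]
and the inequality is strict in the chosen coordinate when $j'=j$. Starting from the empty chain, perform this step $N$ times for each coordinate and each non-rigid residue modulo $N$. There are at most $kN^2$ steps.
\end{proof}

\subsection{Lockstep}

\begin{lemma} \label{prop-blocks}
For each $w \geq 2$ there is an $N$-balanced $W \in \cM$ with $w$ letters that has the following property in every coordinate. If $z<z'$ are consecutive non-rigid integers, then the positions $wz,\dots,wz'-1$ split into $w$ intervals of length $z'-z$, each holding the occurrences $z,\dots,z'-1$ of one letter. The construction uses at most $w(2+kN^3)$ copies of members of $\cB$.
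\end{lemma}

\begin{proof}
Choose $d$ with $w \leq 2^d < 2w$, and choose $u \in \cU$. By repeated feeding, build a complete binary tree of $2^d-1$ copies of $u$. Its hitting sequence $Y$ has $2^d$ letters, and each $\beta_{Y,a}$ is a chain map with $c=2^d$ in \eqref{e.chain}. Filter $w$ of the letters by the chain of Lemma~\ref{prop-gaps}, and delete the others. Call the result $W$.

Fix a coordinate, and let $\gamma$ be the map of that chain. Occurrence $j$ of $a$ in $W$ comes from position $\beta_{Y,a}(\gamma(j))$ of $Y$. Increasing $j$ by $N$ shifts this position by an amount independent of $a$ and $j$, so $W$ is $N$-balanced.

If $j$ is rigid, then occurrences $j-1$ and $j$ of $a$ are adjacent, because $\beta_{Y,a}\circ\gamma$ is a chain map. If $j$ is non-rigid, then $\gamma(j-1) < nN \leq \gamma(j)$ for some integer $n$. By \eqref{e.chain}, for any two letters $a,b$,
\[ \beta_{Y,a}(\gamma(j-1)) < 2^d nN \leq \beta_{Y,b}(\gamma(j)). \]
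So in $W$, all occurrences numbered less than $j$ precede all those numbered at least $j$. The latter therefore begin at position $wj$, and the lemma follows.
\end{proof}

The set $\cU$ may well have rigid integers. For instance, for the $4$-balanced type $11121222$ they are the integers congruent to $2$ modulo $4$. We get rid of them by adding one more type to $\cU$.

\begin{lemma} \label{prop-round}
For each $w \geq 2$, the set $\cM$ contains a round type with $w$ letters. If $k=1$ and $\cR$ consists of one type of period $p$, then for $w=3$ it is modeled by a network of size $O(p^{21})$.
\end{lemma}

\begin{proof}
Let $W$ be the $k$-type with $N$ letters given by Lemma~\ref{prop-blocks} for $\cB=\cU$. Fix a coordinate, and let $S$ and $S'$ be the sets of rigid integers for $\cU$ and for $\cU \cup \{W\}$ respectively. We claim that $S'$ is empty.

Let $z<z'$ be consecutive elements of $\Z - S$, and put $\ell = z'-z$. For $0 \leq c < N$ and $0 \leq d < \ell$, position $Nz + c\ell + d$ of $W$ holds occurrence $z+d$ of some letter. By parts (i) and (ii) of Lemma~\ref{prop-rigid}, applied to $S'$,
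\[ c\ell + d \in S' \iff Nz + c\ell + d \in S' \iff z+d \in S'. \]
So on $[0,N\ell)$, membership in $S'$ depends only on the residue modulo $\ell$. Since $S' + N\ell = S'$, it follows that $S'+\ell = S'$.

The group $\{n \in \Z : S'+n=S'\}$ thus contains all differences of consecutive elements of $\Z-S$. As $0 \notin S$, it contains all of $\Z-S$, and hence all breaks of members of $\cU$ by Lemma~\ref{prop-rigid}(iii). Since $\cU$ is primitive, this group is $\Z$. But $0 \notin S'$, so $S'$ is empty.

Lemma~\ref{prop-blocks} for $\cB = \cU\cup\{W\}$ now gives a round type with $w$ letters. In the case of a single type, the network for $W$ has size $O(N^4)$. For $w=3$ we use $O(N^3)$ networks of size $O(N^4)$, and $N \leq p^3$.
\end{proof}

\section{Comparators and sorting} \label{sec-sort}

\subsection{Sorting three letters}

\emph{Round $j$} of a round type with $w$ letters consists of positions $wj,\dots,wj+w-1$. A \emph{comparator} is a round type with letters $1,2$. We identify it with its sequence of signs: $\eps(j)=+1$ if round $j$ reads $12$, and $\eps(j)=-1$ if it reads $21$. For example, $1221$ has signs $(-1)^j$.

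Let $a,b$ be distinct letters of a round type. To \emph{apply} $\eps$ to $(a,b)$, merge $a$ and $b$, and feed the merged letter into the comparator with $1,2$ renamed $a,b$. The merged letter occurs twice in each round, so round $j$ of the comparator is used in round $j$. The effect is that $a$ and $b$ occupy the same two positions of round $j$ as before, with $a$ first if and only if $\eps(j)=+1$.

To \emph{sort} a round type with letters $1,2,3$ by $\eps$, apply $\eps$ to $(1,2)$, then to $(2,3)$, then to $(1,2)$. This performs bubble sort on the positions of the three letters. Afterwards round $j$ reads $123$ if $\eps(j)=+1$, and $321$ if $\eps(j)=-1$.

\begin{lemma} \label{prop-palindromes}
For every palindromic type $x$, the $k$-type $(x,\dots,x)$ lies in $\cM$.
\end{lemma}

\begin{proof}
By Lemma~\ref{prop-round}, $\cM$ contains a round type with three letters. Deleting one letter gives a comparator. Sort the former by the latter, and merge $1$ with $3$. The result is $121$ in every coordinate. Three copies of $121$, connected as in the example of \textsection\ref{sec-intro}, give $1221$ after renaming.

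Let $Z_w$ be the type $1\,2 \cdots w\,w \cdots 2\,1$, so that $Z_2 = 1221$. Feeding each letter $a$ of $Z_w$ into $a'a''a''a'$ gives
\[ 1' \cdots w' \ \ w'' \cdots 1'' \ \ 1'' \cdots w'' \ \ w' \cdots 1', \]
which is $Z_{2w}$ up to renaming. By doubling and then deleting letters, we obtain any $Z_q$ from fewer than $2q$ copies of $1221$. A palindromic type $x$ of period $q$ is obtained from $Z_q$ by replacing each letter $a$ with $x(a-1)$.
\end{proof}

\subsection{Sampling}

With palindromic filters at hand, we can extract one term of a type together with its mirror image.

\begin{lemma} \label{prop-sample}
Let $g \in \cM$ have letters $+1$ and $-1$, and let $n \in \Z$. Then $\cM$ contains the comparator with signs
\[ \eps^i(j) = \begin{cases} g^i(n) & \mbox{if $j$ is even}, \\ -(g^i)^*(n) & \mbox{if $j$ is odd}. \end{cases} \]
\end{lemma}

\begin{proof}
Let $P$ be a period of $g$. We may assume $0 \leq n < P$. Start with $1221$. Feed $1$ into $g$ with $+1,-1$ renamed $1,2$, and feed $2$ into $g$ with $+1,-1$ renamed $2,1$. Each copy of $g$ is used once per round, so the result is a comparator with signs $(-1)^j g^i(j)$.

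Now filter both letters by $(Z_P,n+1)$. This keeps exactly the rounds congruent to $n$ or $-1-n$ modulo $2P$. Starting with round $n$, their signs are alternately $(-1)^n g^i(n)$ and $-(-1)^n g^i(-1-n)$. If $n$ is odd, exchange the two letters.
\end{proof}

\subsection{Proof of the classification theorem}

\begin{proof}[Proof of Theorem~\ref{thm-class}]
Necessity follows from Lemma~\ref{prop-known}. For sufficiency we may assume $m=1$ by \textsection\ref{subsec-primitive}, since $D_m x$ is palindromic exactly when $x$ is. If all members of $\cR$ are palindromic, then Lemma~\ref{prop-palindromes} finishes the proof.

Otherwise $r(n) \neq r^*(n)$ for some $r \in \cR$ and some $n$. Merge the letters of $r$ into $+1$ and $-1$ to get a type $g$ with $g(n)=+1$ and $g^*(n)=-1$. Lemma~\ref{prop-sample} gives the comparator whose signs are all $+1$, namely $12$.

It remains to recall why $12$ is universal \cite{He11}. Feeding each letter $a$ of $12\cdots w$ into $a'a''$ gives $12\cdots(2w)$ up to renaming. By doubling and deleting we get $12\cdots q$ from fewer than $2q$ copies of $12$, and by merging we get every type of period $q$.
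\end{proof}

\subsection{Proof of the size bounds}

\begin{proof}[Proof of Theorem~\ref{thm-size}]
(i) A constant type is modeled with one vertex, and constant types model only constant types. So assume that both types are nonconstant. The reduction of \textsection\ref{subsec-primitive} changes neither the graph nor the fact that $p$ and $q$ are periods. By Lemma~\ref{prop-round} and the proof of Lemma~\ref{prop-palindromes}, the network for $1221$ has size $O(p^{21})$. In the non-palindromic case, Lemma~\ref{prop-sample} builds $12$ from $O(p)$ copies of it and two further vertices. The final network consists of fewer than $2q$ copies of the network for $1221$ or for $12$.

(ii) Let $p=2N$, and let $r = 1^{N-1}\,2\,1\,2^{N-1}$, where exponents denote repeated letters. This type is not palindromic and has breaks at $N-1$ and $N$, so it is universal. Just after either letter of $r$ is read, the number of times the other letter has been read is $0$ or $\pm 1$ modulo $N$.

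Take a network of copies of $r$ with hitting sequence $12\cdots q$. Put $j = \lfloor N/2 \rfloor$, and stop the walk at the $jq$-th hit. Each target has been hit $j$ times, and the walker is at $q$. Ignore the arcs leaving targets. At each $v \in V_0$, call the most recently used arc \emph{active} (choose either arc if $v$ is unvisited), and call the other one \emph{idle}. Every idle arc has been used $0$ or $\pm1$ times modulo $N$.

For a target $t$, let $U_t$ consist of $t$ and the vertices from which the active arcs lead to $t$. These sets are disjoint, and no active arc enters or leaves any of them. Following last exits from $s$ traces the loop-erasure of the final trip, so $s \in U_q$. For $t \neq q$, the number of entries into $U_t$ therefore exceeds the number of exits by exactly $j$. Every integer congruent to $j$ modulo $N$ has absolute value at least $j$, so at least $j$ idle arcs have exactly one end in $U_t$. Each of the $|V_0|$ idle arcs is counted for at most two targets. Hence $2|V_0| \geq j(q-1)$.
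\end{proof}

\section{Majority and frequencies} \label{sec-majority}

To prove Theorem~\ref{thm-relations} we must control the coordinates separately. Call $\cR$ \emph{reduced} if it is primitive and, whenever $i \neq i'$, neither of the relations $x^i = x^{i'}$ and $x^i = (x^{i'})^*$ holds throughout $\cR$. In the three lemmas of this section we assume that $\cR$ is reduced. Let $J$ be the set of coordinates in which all members of $\cR$ are palindromic. A $k$-type $x$ is \emph{admissible} if $x^i$ is palindromic for all $i \in J$. By Lemma~\ref{prop-known}, every member of $\cM$ is admissible.

\subsection{Majority of comparators}

Let
\[ X = \{(i,0) : 1 \leq i \leq k\} \cup \{(i,1) : i \notin J\}. \]

\begin{lemma} \label{prop-majority}
For every $\sigma : X \to \{\pm 1\}$ there is a comparator $\eps \in \cM$ whose signs have period $2$ and satisfy $\eps^i(b) = \sigma(i,b)$ for all $(i,b) \in X$.
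\end{lemma}

\begin{proof}
Let $E$ be the set of $\sigma$ for which this holds. It contains $\sigma_0(i,b) = (-1)^b$, which comes from $1221$. It is closed under negation, by exchanging letters.

Next we show that $E$ is closed under the pointwise majority of three functions. Given comparators $\eps_1,\eps_2,\eps_3$, sort a three-letter round type by $\eps_1$, apply $\eps_2$ to $(1,2)$, apply $\eps_3$ to $(2,3)$, and delete the letter $2$. Consider a round in which $\eps_1=+1$. Just before the deletion it reads
\[ 123, \quad 132, \quad 213, \quad 312 \]
when $(\eps_2,\eps_3)$ is $(+,+)$, $(+,-)$, $(-,+)$, $(-,-)$ respectively. So $1$ precedes $3$ exactly when the majority sign is $+1$. Negating all three signs reverses the round, so the same holds when $\eps_1=-1$.

Now let $(i,b)$ and $(i',b')$ be distinct points of $X$. Write $x^{i,0} = x^i$ and $x^{i,1} = (x^i)^*$. There are $r \in \cR$ and $n$ with $r^{i,b}(n) \neq r^{i',b'}(n)$: for $i \neq i'$ because $\cR$ is reduced, and for $i=i'$ because then $i \notin J$. Merge the letters of $r$ into $\pm1$ so that these two letters get opposite signs, and call the result $g$. By Lemma~\ref{prop-sample}, $E$ contains the function $\sigma_1(l,c) = (-1)^c g^{l,c}(n)$. The four functions $\pm\sigma_0, \pm\sigma_1$ take all four pairs of values at our two points.

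Thus any $\sigma$ agrees with some member of $E$ on each subset of $X$ of size at most $2$. We extend this to every $Y \subset X$ by induction on $|Y|$, as in \cite{BP75}. Choose distinct $y_1,y_2,y_3 \in Y$, and members of $E$ that agree with $\sigma$ on $Y-\{y_1\}$, $Y-\{y_2\}$ and $Y-\{y_3\}$. Their majority agrees with $\sigma$ on $Y$.
\end{proof}

\begin{lemma} \label{prop-equal}
If $h$ is admissible and all its coordinates have the same letter frequencies, then $h \in \cM$.
\end{lemma}

\begin{proof}
Let $w \geq 2$ be a period of $h$, and put $\lambda(a) = h^1(a-1)$ for $1 \leq a \leq w$. For each $i$ there is an ordering of $1,\dots,w$ that $\lambda$ sends to the word $h^i(0)\cdots h^i(w-1)$.

Suppose $\cM$ contains a round type with letters $1,\dots,w$ and period $2w$. For $(i,b) \in X$, refer to round $b$ of coordinate $i$ as round $(i,b)$. We can transpose any two letters in one such round and leave the other rounds indexed by $X$ unchanged. Indeed, by Lemma~\ref{prop-majority} we can apply to these letters a comparator whose signs match their present order at every point of $X$ but one. The result still has period $2w$.

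Starting from $Z_w$, we can therefore put each round $(i,b)$ into the ordering chosen for $i$. Then merge letters according to $\lambda$. For $i \notin J$ the result is $h^i$. For $i \in J$ it is a palindromic type of period $2w$ that agrees with $h^i$ on $[0,w)$. Since $h^i$ is also such a type, the two are equal.
\end{proof}

\subsection{Prescribing frequencies}

\begin{lemma} \label{prop-freq}
Suppose that $h$ satisfies every relation of the form {\rm (d)} that holds throughout $\cR$. Then there is $g \in \cM$ such that $g^i$ has the same letter frequencies as $h^i$ for each $i$.
\end{lemma}

\begin{proof}
Every positive rational probability vector is the frequency vector of a palindromic type, and these types lie in $\cM$ by Lemma~\ref{prop-palindromes}.

If relation (d) for $i,i'$ fails in some member of $\cR$, then by merging it fails in some member of $\cM$ with letters $1,2$. Take a finite nonempty list of members of $\cM$ with letters $1,2$ that includes a witness for each such pair. Feeding the letters of a palindromic type into them forms any positive rational convex combination of their frequencies. Choose the weights outside finitely many hyperplanes. We obtain $f \in \cM$ such that the frequencies $\theta_i$ of $1$ in $f^i$ satisfy $\theta_i = \theta_{i'}$ only if (d) holds for $i,i'$ throughout $\cR$.

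Let $\Theta = \{\theta_1,\dots,\theta_k\}$. For each letter $t$ of $h$, the hypothesis lets us define $\phi_t$ on $\Theta$ by taking $\phi_t(\theta_i)$ to be the frequency of $t$ in $h^i$. Let $L_\theta$ ($\theta \in \Theta$) be the Lagrange interpolation polynomials for $\Theta$, and put
\[ Q_t(z) = \sum_{\theta \in \Theta} \phi_t(\theta) L_\theta(z)^2. \]
This polynomial has rational coefficients and agrees with $\phi_t$ on $\Theta$. It is positive on $[0,1]$, since $\sum_\theta L_\theta = 1$. For large $M$ we can therefore write
\[ Q_t(z) = \sum_{l=0}^M c_{t,l} \binom{M}{l} z^l (1-z)^{M-l} \]
with all $c_{t,l}$ positive and rational. (In this basis $z^d$ has coefficients $\binom ld / \binom Md$, so $c_{t,l} - Q_t(l/M) \to 0$ uniformly in $l$ as $M \to \infty$.)

Build a complete binary tree of copies of $f$ with $2^M$ leaves. A leaf reached through $l$ ones has frequency $\theta_i^l(1-\theta_i)^{M-l}$ in coordinate $i$. Fix a small rational $\eta>0$. Feed each such leaf into a palindromic type in which each $t$ has frequency $\eta c_{t,l}$ and one extra letter takes up the remainder. Finally, delete the extra letter. In coordinate $i$ the resulting frequencies are proportional to the numbers $Q_t(\theta_i) = \phi_t(\theta_i)$, and hence equal to them.
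\end{proof}

\subsection{Proof of the relation theorem}

\begin{proof}[Proof of Theorem~\ref{thm-relations}]
Necessity follows from Lemma~\ref{prop-known}. Conversely, let $h$ satisfy all the relations (a)--(d) that hold throughout $\cR$.

By (a), the $k$-type $\bar h$ of \textsection\ref{subsec-primitive} is defined. If $x^i = x^{i'}$ throughout $\bar\cR$, then $D_{m_{i'}} x^i = D_{m_i} x^{i'}$ throughout $\cR$. So $h$ satisfies this relation, and $\bar h^i = \bar h^{i'}$. In the same way $\bar h$ inherits from $\bar\cR$ each relation $x^i = (x^{i'})^*$, including those with $i=i'$. Dilation does not affect (d). Replace $\cR$ and $h$ by $\bar\cR$ and $\bar h$.

If $x^{i'} = x^i$ or $x^{i'} = (x^i)^*$ holds throughout $\cR$ for some $i \neq i'$, discard coordinate $i'$. By Lemma~\ref{prop-known}(ii), a network that is correct in coordinate $i$ is automatically correct in coordinate $i'$. Repeating this step, we may assume that $\cR$ is reduced, that $h$ is admissible, and that Lemma~\ref{prop-freq} applies to $h$.

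Let $g$ be given by that lemma, and let $P \geq 2$ be a period of $g$. We find $h$ as a subsequence of $g$. For each $n \in \Z$, mark one occurrence of the letter $h^i(n)$ among positions $nP,\dots,nP+P-1$ of $g^i$: the first if $n$ is even, and the last if $n$ is odd. For each letter $t$, put $f_t^i(j)=1$ if occurrence $j$ of $t$ in $g^i$ is marked, and $f_t^i(j)=0$ otherwise.

The sequence $f_t^i$ is periodic. Since $t$ has the same frequency in $g^i$ as in $h^i$, the frequency of $1$ in $f_t^i$ is $1/P$, for every $i$. If $i \in J$, then $g^i$ and $h^i$ are palindromic. The reflection $z \mapsto -1-z$ exchanges the blocks numbered $n$ and $-1-n$, which have opposite parity, and it exchanges first with last. So it preserves the marking. It also exchanges occurrences $j$ and $-1-j$ of $t$, so $f_t^i$ is palindromic.

By Lemma~\ref{prop-equal}, each $f_t$ lies in $\cM$. Filtering each letter $t$ of $g$ by $(f_t,1)$ keeps exactly the marked terms, and these spell $h$.
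\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-symmetry}]
Let $\cR$ be the set of all pairs $(x,\Phi(x))$. By hypothesis it models only its own members. Put $y = \Phi(12)$. The pair $(12,D_2y)$ is not in $\cR$, since dilation by $2$ doubles the greatest common divisor of the breaks of $y$. By Theorem~\ref{thm-relations}, this pair violates a relation that holds throughout $\cR$. However, it inherits from $(12,y)$ all relations of the form (d), and all relations that involve only one coordinate. So a relation (b) or (c) linking the two coordinates holds throughout $\cR$. That is, there are $a,b$ such that $D_b\Phi(x) = D_a x$ for all $x$, or $D_b\Phi(x) = D_a x^*$ for all $x$. Taking $x=12$ shows that $b$ divides $a$, and the corollary follows with $m=a/b$.
\end{proof}

\end{document}
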